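\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Sep}{\mathcal{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\0}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\sch}{\ensuremath{\mathsf{SCH}}}
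\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}

\begin{document}

\title{Partitioning metrizable spaces into Bernstein sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partitions, Cantor space, Bernstein set, pcf theory}

\begin{abstract}
Can a metrizable space always be split into two pieces, neither containing a copy of the Cantor space? For Hausdorff spaces the answer is positive up to size $\mathfrak c^{+\omega}$. Weiss obtained a positive answer at all sizes from cardinal arithmetic together with square principles, and Shelah showed that there can consistently be a counterexample of size $\mathfrak c^{+(\omega+1)}$.

We show that metrizable spaces need no square principles. The Singular Cardinals Hypothesis alone implies that every metrizable space can be colored with $\mathfrak c$ colors so that each copy of the Cantor space receives all of them. For metrizable spaces of size less than $\mathfrak c^{+\omega_1}$, we prove this in $\mathsf{ZFC}$.

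Both results come from a decomposition theorem. Barring a severe failure of the Singular Cardinals Hypothesis, every metrizable space has a partition into sets of size at most $\mathfrak c$ such that each copy of the Cantor space includes another copy lying in a single piece.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cantor set} in a space $X$ is a subspace homeomorphic to $2^\w$. A set $B \sub X$ is a \emph{Bernstein set} if both $B$ and $X \setminus B$ meet every Cantor set in $X$. A \emph{Bernstein coloring} of $X$ is a function $X \to \continuum$ that takes every value on every Cantor set. If $X$ contains any Cantor sets at all, such a coloring is the same thing as a partition of $X$ into $\continuum$ Bernstein sets.

Bernstein's recursion \cite{Bernstein} produces such a coloring whenever $|X| \leq \continuum$. In a larger space it can break down, since all the points of some Cantor set may be colored before that set is reached. Nor can one simply partition $X$ into Cantor sets, as Brian does in \cite{BrianCantor}, and color the pieces separately: a Cantor set may meet each piece at most once. We find partitions that do not have this defect, and use them to prove three theorems.

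\begin{itemize}
\item[$\circ$] The Singular Cardinals Hypothesis (\sch) implies that every metrizable space has a Bernstein coloring. In particular, this follows from \gch.
\item[$\circ$] In \zfc, every metrizable space of size $<\!\continuum^{+\w_1}$ has a Bernstein coloring.
\item[$\circ$] If a metrizable space $X$ has no Bernstein coloring, then there is a cardinal $\mu \leq w(X)$ of countable cofinality with $\nu^{\aleph_0} < \mu$ for all $\nu < \mu$, and yet $\mu^{\aleph_0} > \mu^{+\w}$. Moreover, either $\mu = \aleph_\mu$, or $\pcf(A)$ is uncountable for some countable set $A$ of regular cardinals below $\mu$.
\end{itemize}
The partitions are defined in Section 2. Section 3, the core of the paper, identifies what must happen if they fail to work. The three theorems are deduced in Section 4. The first two hold for every space with a point-countable separating family of open sets, which includes spaces with a point-countable base and Corson compacta. In Section 5 we extend them to spaces with a $G_\delta$-diagonal and to Banach spaces in the weak topology. We do not settle whether \zfc\ alone suffices for metrizable spaces of every size.

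The problem of extending Bernstein's theorem to large spaces dates from the 1970s; see Weiss \cite{Weiss}, Bregman, \v{S}apirovskij and \v{S}ostak \cite{BSS}, and the survey \cite{WeissSurvey}. For Hausdorff spaces, the following is known.
\begin{enumerate}
\item In \zfc, spaces of size $\leq\!\continuum^{+\w}$ have Bernstein colorings.
\item If $\mu^{\aleph_0} = \mu^+$ and $\square_\mu$ hold for every $\mu > \continuum$ of countable cofinality, then all spaces have Bernstein colorings. This is essentially Weiss's theorem; see also \cite{HJS} and \cite[Section 10]{Soukups}.
\item It is consistent with \ch, relative to a supercompact cardinal, that some zero-dimensional space of size $\continuum^{+(\w+1)}$ has no Bernstein set. This is due to Shelah \cite{Sh668}.
\end{enumerate}
Shelah also connected the Hausdorff problem with pcf theory when the continuum is large \cite{Sh460,Sh668}. We know of no earlier result that uses metrizability to get past $\continuum^{+\w}$. Our first theorem removes the squares from $(2)$. Our second improves $(1)$, and by $(3)$ it cannot be extended to Hausdorff spaces.

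The starting point for the proof is Brian's observation \cite[Lemma 3.6]{BrianCantor} that a Cantor set of sequences cannot be well ordered by eventual domination. Lemma~\ref{lem:chain} below is a Baire category version of this phenomenon. We also borrow a standard device from Shelah's pcf theory \cite{ShCA}, that of comparing two elementary submodels at the first ordinal where they differ.

Every space below is Hausdorff, and $w(X)$ is the weight of $X$. We use without comment the fact that a comeager subset of a nonempty open subset of $2^\w$ contains a Cantor set (see \cite{Kechris}).

\section{Partitioning into small pieces}

Call a partition $\P$ of $X$ \emph{generically skinny} if, for every nonempty Polish subspace $P \sub X$, some member of $\P$ includes a comeager subset of a nonempty open subset of $P$. Applying this to the open subsets of $P$, we see that countably many members of $\P$ cover all but a meager part of $P$. The name is adapted from the skinny partitions of \cite{BrianPolish}.

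\begin{lemma}\label{lem:color}
If $X$ has a generically skinny partition into sets of size $\leq\!\continuum$, then $X$ has a Bernstein coloring.
\end{lemma}
\begin{proof}
Let $Y$ be a member of the partition. A Cantor set is the closure of a countable set, so $Y$ contains at most $\continuum$ of them. List the pairs $(K,i)$, where $K \sub Y$ is a Cantor set and $i < \continuum$, in order type at most $\continuum$. At the step for $(K,i)$, fewer than $\continuum$ points have been colored, so we may give color $i$ to an uncolored point of $K$. Give color $0$ to whatever remains of $Y$.

Do this for each $Y$. Every Cantor set in $X$ includes a Cantor set lying in a single $Y$, and so receives every color.
\end{proof}

A family $\Sep$ of subsets of $X$ is \emph{point-countable} if $\Sep_x = \set{S \in \Sep}{x \in S}$ is countable for each $x \in X$, and \emph{separating} if the map $x \mapsto \Sep_x$ is injective.

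From here to the end of Section 3, fix a space $X$ with $|X| > \continuum$ and a point-countable separating family $\Sep$ of nonempty open subsets of $X$. Put
$$\lambda = |X| \qquad \text{and} \qquad \k = |\Sep|,$$
so that $\k \leq \lambda$. Fix a regular $\theta > 2^{2^\lambda}$ and a well ordering $\lhd$ of $H(\theta)$. Let $\HH = (H(\theta),\in,\lhd,X,\Sep)$, with $X$ and $\Sep$ as constants.

By a \emph{model} we mean an elementary substructure $N$ of $\HH$ with $N^\w \sub N$. Every countable subset of a model $N$ belongs to $N$. In particular, every subset of $\w$ does, and so every member of $N$ of size $\leq\!\continuum$ is a subset of $N$. Since $\HH$ has definable Skolem functions, an intersection of models is a model. Thus each $a \in H(\theta)$ belongs to a least model $N(a)$, and $|N(a)| = \continuum$. Let $M = N(\0)$, the least model of all.

Our partition is the one given by the equivalence relation
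$$x \sim y \quad \Longleftrightarrow \quad N(x) = N(y).$$
The class of $x$ is a subset of $N(x)$, so it has size $\leq\!\continuum$. The whole difficulty is to show that this partition is generically skinny.

To that end, fix also a nonempty Polish $P \sub X$ and a compatible metric on $P$. All category notions will refer to $P$. Let $\B_0 = \{P\}$. Let $\B_{n+1}$ be a maximal disjoint family of nonempty open subsets of $P$ of diameter $\leq\!2^{-n}$, each included in a member of $\B_n$. Then $\B = \bigcup_{n \in \w}\B_n$ is countable, and
\begin{itemize}
\item[$\circ$] every nonempty open subset of $P$ includes a member of $\B$,
\item[$\circ$] any two members of $\B$ are disjoint or nested, and
\item[$\circ$] each member of $\B$ is included in only finitely many others.
\end{itemize}
The letters $U$, $V$, $W$ always denote members of $\B$. Note that $P$ and $\B$ need not belong to $M$.

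We want to record which objects most points of $U$ are able to guess. Call a function $f : P \to H(\theta)$ a \emph{name} if there is a function $F \in M$ with domain $X$ such that $|F(x)| \leq \continuum$ for all $x \in X$, and $f(x) \in F(x)$ for all $x \in P$.

\begin{lemma}\label{lem:names}
Names have the following properties.
\begin{enumerate}
\item If $f$ is a name, then $f(x) \in N(x)$ for all $x \in P$, and the range of $f$ is included in some $Z \in M$ with $|Z| \leq \lambda$.
\item Every function from $P$ to the power set of $\w$ is a name.
\item If $f_0,f_1,\dots$ are names, then so is $x \mapsto \seq{f_n(x)}{n \in \w}$.
\item If $f$ is a name and $h : H(\theta) \to H(\theta)$ is definable in $\HH$ without parameters, then $h \circ f$ is a name.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ and $F_n$ witness that $f$ and $f_n$ are names. For $(1)$, the set $F(x)$ belongs to $N(x)$ and has size $\leq\!\continuum$, so it is included in $N(x)$; and we may take $Z = \bigcup_{x \in X}F(x)$. A constant function witnesses $(2)$. For $(3)$, use $x \mapsto \prod_{n \in \w}F_n(x)$, which is in $M$ because $\seq{F_n}{n \in \w}$ is. For $(4)$, use $x \mapsto h[F(x)]$. This function belongs to $H(\theta)$ since $\theta > \lambda$ is regular, and then to $M$ since it is definable from $F$.
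\end{proof}

For $U \in \B$, define
$$M_U = \set{a \in H(\theta)}{\text{some name equals $a$ on a comeager subset of } U}.$$

\begin{lemma}\label{lem:MU}
Let $U \in \B$.
\begin{enumerate}
\item $M_U$ is a model, and $M \sub M_U \sub M_V$ whenever $V \sub U$.
\item Suppose $f$ agrees with a name on a comeager subset of $U$, and $h$ is definable in $\HH$ with parameters from $M_U$. If $h(f(x)) = a$ for comeager many $x \in U$, then $a \in M_U$.
\item If $V_n \in \B$ and $a_n \in M_{V_n}$ for all $n \in \w$, then $x \mapsto \set{a_n}{x \in V_n}$ agrees with a name on a comeager subset of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Countable intersections of comeager sets are comeager. So by parts $(2)$--$(4)$ of Lemma~\ref{lem:names}, $M_U$ is nonempty and is closed under $\w$-sequences and Skolem functions. Thus it is a model, and it includes $M$. A comeager subset of $U$ meets each $V \sub U$ in a comeager subset of $V$, which finishes $(1)$. For $(2)$, replace $f$ and each parameter with a suitable name, and apply Lemma~\ref{lem:names}$(3)$ and $(4)$.

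For $(3)$, choose names $f_n$ such that $\set{x \in V_n}{f_n(x) \neq a_n}$ is meager, and let $r(x) = \set{n}{x \in V_n}$. By Lemma~\ref{lem:names}, $x \mapsto \set{f_n(x)}{n \in r(x)}$ is a name. It is as required outside the union of these meager sets.
\end{proof}

For an ordinal $\nu$, say that $U$ is \emph{$\nu$-stable} if $M_V \cap \nu = M_U \cap \nu$ for every $V \sub U$. This property passes from $U$ to every $V \sub U$.

\begin{lemma}\label{lem:stable}
If $U$ is $\k$-stable, then a single $\sim$-class includes a comeager subset of $U$.
\end{lemma}
\begin{proof}
Let $\Sep_U = \set{S \in \Sep}{S \cap U \neq \0}$. This family is countable, because $U$ is separable and $\Sep$ is a point-countable family of open sets.

Given $S \in \Sep_U$, choose $V \sub S \cap U$. The function equal to $S$ on $P \cap S$ and to $\0$ on $P \setminus S$ is a name, as witnessed by $F(x) = \Sep_x \cup \{\0\}$. Hence $S \in M_V$. Since $M$ contains a bijection $\k \to \Sep$ and $U$ is $\k$-stable, it follows that $S \in M_U$. Therefore $\Sep_U$ is a countable subset of $M_U$, and so $\Sep_U \in M_U$. By Lemma~\ref{lem:names}$(1)$, $\Sep_U \in N(x)$ for comeager many $x \in U$.

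Conversely, if $x \in U$ then $\Sep_x \sub \Sep_U \sub N(\Sep_U)$, and so $\Sep_x \in N(\Sep_U)$. As $\Sep$ is separating, $x$ is definable from $\Sep_x$, and thus $x \in N(\Sep_U)$. So $N(x) = N(\Sep_U)$ for comeager many $x \in U$.
\end{proof}

\section{The first failure of stability}

Throughout this section we assume that no member of $\B$ is $\k$-stable. Let $\mu \leq \k$ be the least ordinal for which some $O \in \B$ includes no $\mu$-stable member of $\B$, and fix such an $O$. In this section $U$, $V$, $W$ range only over members of $\B$ included in $O$.

Here is the plan. As the members of $\B$ shrink down to a point $x$, their models keep acquiring new ordinals, and no function in $M_U$ can bound the next ordinal acquired below $U$. On the other hand, $x$ can see its whole sequence of new ordinals, and can look up the first place in a well ordered chain of bounds where that sequence is caught. By Baire category, this place is the same for most points of some open set. The corresponding bound then belongs to some $M_U$, a contradiction. So suitable chains cannot exist, and this constrains the cardinal arithmetic at $\mu$.

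For each $U$, let $\g(U)$ be the least ordinal that belongs to $M_V \setminus M_U$ for some $V \sub U$, and fix some $U^* \in \B$ with
$$U^* \sub U \qquad \text{and} \qquad \g(U) \in M_{U^*}.$$
Thus $U$ is $\nu$-stable exactly when $\nu \leq \g(U)$. It follows that $\g(U) < \mu$, and that $\g(V) \geq \g(U)$ whenever $V \sub U$. Also $\g(U^*) > \g(U)$, because $\g(U^*) \notin M_{U^*}$. By the minimality of $\mu$, each $U$ includes a $\nu$-stable set for each $\nu < \mu$. Hence
\begin{equation}\label{eq:grow}
\text{for all $U$ and all $\nu < \mu$, there is $V \sub U$ with $\g(W) > \nu$ for all $W \sub V$.}
\end{equation}

\begin{lemma}\label{lem:mu}
The ordinal $\mu$ belongs to $M_O$. It is a cardinal of cofinality $\w$, and $\nu^{\aleph_0} < \mu$ for all cardinals $\nu < \mu$.
\end{lemma}
\begin{proof}
By \eqref{eq:grow}, $\mu$ is a limit ordinal in which the countably many ordinals $\g(U)$ are cofinal. So $\cf(\mu) = \w$. Also by \eqref{eq:grow}, for each $\nu < \mu$ the open set $\bigcup \set{U^*}{\g(U) > \nu}$ is dense in $O$. Intersecting countably many of these sets, we get
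$$\sup \set{\g(U)}{x \in U^*} = \mu$$
for comeager many $x \in O$. By Lemma~\ref{lem:MU}$(3)$ and $(2)$, $\mu \in M_O$.

Suppose that for some ordinal $\nu < \mu$ there is an injection $e$ from $\mu$ into the set of $\w$-sequences in $\nu$. By elementarity we may take $\nu,e \in M_O$. Let $U$ be $\nu$-stable. If $V \sub U$ and $\a \in M_V \cap \mu$, then each term of $e(\a)$ lies in $M_V \cap \nu = M_U \cap \nu$. So $e(\a) \in M_U$, and hence $\a \in M_U$. This makes $U$ a $\mu$-stable subset of $O$, which is impossible. Thus there is no such injection, and the remaining assertions follow.
\end{proof}

Let $R$ be the set of uncountable regular cardinals below $\mu$, and let $\Pi = \prod R$ be the set of functions $g$ on $R$ with $g(\rho) < \rho$ for all $\rho \in R$. By Lemma~\ref{lem:mu}, $M_O \cap \mu$ is cofinal in $\mu$. So we may define
$$\rho(U) = \min \set{\a \in M_U \cap \mu}{\a \geq \g(U)}.$$

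\begin{lemma}\label{lem:rho}
For each $U$ we have $\g(U) < \rho(U)$ and $\rho(U) \in R$. If $g \in \Pi \cap M_U$, then $g(\rho(U)) < \g(U)$.
\end{lemma}
\begin{proof}
Write $\g = \g(U)$ and $\rho = \rho(U)$. Since $\g \notin M_U$, we have $\w \leq \g < \rho$. By definition, $M_U$ misses the interval $[\g,\rho)$.

Let $e \in M_U$ map $\cf(\rho)$ onto a cofinal subset of $\rho$ (with $\cf(\rho) = 1$ if $\rho$ is a successor ordinal). The least $i$ with $e(i) \geq \g$ belongs to $M_{U^*}$. It does not belong to $M_U$, because $e(i) \in [\g,\rho)$. Hence $i \geq \g$, by the definition of $\g(U)$. So $\cf(\rho)$ is a member of $M_U$ above $\g$, which forces $\cf(\rho) = \rho$. Thus $\rho \in R$. Finally, if $g \in \Pi \cap M_U$ then $g(\rho) \in M_U \cap \rho \sub \g$.
\end{proof}

For $x \in O$, let
$$Y(x) = \set{(\rho(U),\g(U))}{x \in U^*}.$$
By Lemma~\ref{lem:MU}$(3)$, $Y$ agrees with a name on a comeager subset of $O$. By Lemma~\ref{lem:names}$(1)$, there is $Z \in M$ with $|Z| \leq \lambda$ such that $Y(x) \in Z$ for comeager many $x \in O$. Whenever $z \in Z$ is a countable set of pairs $(\rho,\g)$ with $\g < \rho \in R$, define $g_z \in \Pi$ by $g_z(\rho) = \sup\set{\g}{(\rho,\g) \in z}$. Let $D^*$ be the set of all these functions $g_z$. Then
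\begin{equation}\label{eq:size}
D^* \in M_O \qquad \text{and} \qquad |D^*| \leq \min\{\lambda,\mu^{\aleph_0}\}.
\end{equation}

Call an ideal $J$ on $R$ \emph{admissible} if it is countably generated and contains every subset of $R$ bounded in $\mu$. As usual, $g \leq_J g'$ means that $\set{\rho}{g(\rho) > g'(\rho)} \in J$. A set $D \sub \Pi$ is \emph{bounded} modulo $J$ if it has a $\leq_J$-upper bound in $\Pi$. It is \emph{$\s$-directed} modulo $J$ if each of its countable subsets has a $\leq_J$-upper bound in $D$.

Say that $g \in \Pi$ \emph{catches} a set $z$ modulo $J$ if
$$\set{\rho \in R}{(\rho,\g) \in z \text{ for some } \g \leq g(\rho)} \notin J.$$
If $g$ catches $z$ and $g \leq_J g'$, then $g'$ catches $z$ too. For $D \sub \Pi$, let
$$C_J(D) = \set{x \in O}{\text{some $g \in D$ catches $Y(x)$ modulo } J}.$$

\begin{lemma}\label{lem:catch}
Let $J$ be admissible, let $D \sub \Pi$, and fix $V$.
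\begin{enumerate}
\item Suppose that for every $E \in J$, every $W \sub V$ includes some $U$ with $\rho(U) \notin E$. Then $C_J(D^*)$ is comeager in $V$.
\item If $D$ is $\s$-directed modulo $J$ and $C_J(D)$ is dense in $V$, then $C_J(D)$ is comeager in $V$.
\item If $D,J \in M_V$ and $D$ is bounded modulo $J$, then $C_J(D) \cap V = \0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_0 \sub E_1 \sub \cdots$ generate $J$.

Under the hypothesis of $(1)$, each of the open sets $\bigcup\set{U^*}{\rho(U) \notin E_n}$ is dense in $V$. If $x$ lies in all of them and $Y(x) \in Z$, then $g_{Y(x)}$ catches $Y(x)$.

For $(2)$, choose a countable $Q \sub C_J(D) \cap V$ that is dense in $V$. Since $D$ is $\s$-directed, there is a single $g \in D$ with $Q \sub C_J(\{g\})$. Now
$$C_J(\{g\}) = \bigcap_{n \in \w} \, \bigcup \set{U^*}{\rho(U) \notin E_n \text{ and } \g(U) \leq g(\rho(U))}$$
is a $G_\delta$ set. Being dense in $V$, it is comeager in $V$.

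For $(3)$, elementarity gives an upper bound $g$ for $D$ with $g \in M_V$. Suppose $x \in C_J(D) \cap V$. Then $g$ catches $Y(x)$. As $J$ contains the finite sets, there are infinitely many $U$ with $x \in U^*$ and $\g(U) \leq g(\rho(U))$. All of these meet $V$, and only finitely many include $V$, so one of them is included in $V$. For this $U$ we have $g \in M_U$, contrary to Lemma~\ref{lem:rho}.
\end{proof}

The next lemma is the key step. Its point is that the index $\delta$ belongs to $M_W$.

\begin{lemma}\label{lem:chain}
Let $J \in M_V$ be admissible, let $\tau$ be an uncountable regular cardinal, and let $\seq{D_\a}{\a < \tau} \in M_V$ be a $\sub$-increasing sequence of subsets of $\Pi$, each $\s$-directed modulo $J$. If $C_J(\bigcup_{\a < \tau}D_\a)$ is dense in $V$, then there are $W \sub V$ and $\delta \in M_W \cap \tau$ such that $C_J(D_\delta)$ is dense in $W$.
\end{lemma}
\begin{proof}
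Write $C_\a = C_J(D_\a) \cap V$. These sets increase with $\a$, and their union is dense in $V$. Every subset of $P$ is separable, which gives the following:
\begin{itemize}
\item[$(*)$] If $\b \leq \tau$ has uncountable cofinality and $\bigcup_{\a < \b}C_\a$ is dense in some $W$, then $C_\a$ is dense in $W$ for some $\a < \b$.
\end{itemize}
Applying $(*)$ with $\b = \tau$, there is a least $\delta < \tau$ such that $C_\delta$ is dense in some $W \sub V$. Fix this $W$. By Lemma~\ref{lem:catch}$(2)$, $C_\delta$ is comeager in $W$.

Each $C_\a$ with $\a < \delta$ is nowhere dense, and we claim that $\bigcup_{\a < \delta}C_\a$ is meager. If $\cf(\delta) \leq \w$, it is a countable union of nowhere dense sets. If $\cf(\delta) > \w$, it is nowhere dense by $(*)$.

Thus, for comeager many $x \in W$, the ordinal $\delta$ is the least $\a$ such that some member of $D_\a$ catches $Y(x)$ modulo $J$. This defines $\delta$ from $Y(x)$ and parameters in $M_W$. By Lemma~\ref{lem:MU}$(2)$, $\delta \in M_W$.
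\end{proof}

We now apply this lemma to two kinds of chains. The first kind comes from counting.

\begin{lemma}\label{lem:gap}
$\min\{\lambda,\mu^{\aleph_0}\} \geq \mu^{+\w}$.
\end{lemma}
\begin{proof}
Let $J \in M_O$ be the ideal of subsets of $R$ bounded in $\mu$. It is admissible because $\cf(\mu) = \w$. We work modulo $J$ throughout.

Every family $\set{g_i}{i < \mu} \sub \Pi$ is bounded. Indeed, let $0 = \mu_0 < \mu_1 < \cdots$ be cofinal in $\mu$, and put $g(\rho) = \sup_{i < \mu_n}g_i(\rho)$ whenever $\mu_n < \rho \leq \mu_{n+1}$. Then $g \in \Pi$, and $g_i \leq_J g$ for every $i$. Next, consider the following statements for $m \in \w$.
\begin{itemize}
\item[$(a_m)$] Every subset of $\Pi$ of size $\leq\!\mu^{+m}$ is included in a $\s$-directed set of size $\leq\!\mu^{+m}$.
\item[$(b_m)$] Every subset of $\Pi$ of size $\leq\!\mu^{+(m+1)}$ is covered by a $\sub$-increasing sequence, of length $\mu^{+(m+1)}$, of $\s$-directed sets of size $\leq\!\mu^{+m}$.
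\end{itemize}
Adjoining an upper bound proves $(a_0)$. To get $(b_m)$ from $(a_m)$, enumerate the given set, and at stage $\a$ apply $(a_m)$ to the union of the earlier terms together with the $\a$th function. Taking the union of the sequence gives $(a_{m+1})$ from $(b_m)$. So all these statements hold.

By \eqref{eq:grow} and Lemma~\ref{lem:catch}$(1)$, $C_J(D^*)$ is comeager in $O$. If the lemma fails, then by \eqref{eq:size} there is a least $m \in \w$ such that, for some $V$ and some $D \in M_V$ with $D \sub \Pi$ and $|D| \leq \mu^{+m}$, the set $C_J(D)$ is dense in $V$. Sets of size $\leq\!\mu$ are bounded, so $m > 0$ by Lemma~\ref{lem:catch}$(3)$. By elementarity, $M_V$ contains a sequence $\seq{D_\a}{\a < \mu^{+m}}$ covering $D$ as in $(b_{m-1})$. Lemma~\ref{lem:chain} gives $W \sub V$ and $\delta \in M_W$ such that $C_J(D_\delta)$ is dense in $W$. But $D_\delta \in M_W$ and $|D_\delta| \leq \mu^{+(m-1)}$, contradicting the choice of $m$.
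\end{proof}

The second kind of chain comes from pcf theory. Let $A$ be a countable set of uncountable regular cardinals. Recall that $\pcf(A)$ is the set of cofinalities of ultraproducts of $A$. We use the following results of Shelah (see \cite{ShCA}, or \cite[Sections 3 and 4]{AM}). There is a sequence $\seq{B_\tau}{\tau \in \pcf(A)}$ of subsets of $A$, called \emph{generators}, such that if $J_{<\s}$ denotes the ideal on $A$ generated by $\set{B_\tau}{\tau < \s}$, then:
\begin{itemize}
\item[(P1)] $B_\tau \sub \tau+1$ for each $\tau \in \pcf(A)$.
\item[(P2)] For each cardinal $\s$, every subset of $\prod A$ of size $<\!\s$ is bounded modulo $J_{<\s}$.
\item[(P3)] For each $\tau \in \pcf(A)$, there is a sequence of length $\tau$ in $\prod A$ that is increasing and cofinal modulo the ideal generated by $J_{<\tau} \cup \{A \setminus B_\tau\}$.
\end{itemize}

\begin{lemma}\label{lem:pcf}
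If $\mu \neq \aleph_\mu$, then there is a countable $A \sub R$ such that $\pcf(A) \cap (\mu,\lambda]$ is uncountable.
\end{lemma}
\begin{proof}
Write $\mu = \aleph_\eta$ with $\eta < \mu$, and fix an $\eta$-stable $V_0$. If $U \sub V_0$, then $\rho(U) = \aleph_\b$ for some $\b \in M_U \cap \eta = M_{V_0} \cap \eta$, and so $\rho(U) \in M_{V_0}$. Hence the countable set
$$A = \set{\rho(U)}{U \sub V_0}$$
belongs to $M_{V_0}$. Choose a sequence of generators for $A$ in $M_{V_0}$. Let $T = \pcf(A) \cap (\mu,\lambda]$, and suppose that $T$ is countable. Then $T \in M_{V_0}$, and so $T \sub M_{V_0}$. Note that $\mu \notin \pcf(A)$, as $\mu$ is singular, and that $B_\tau$ is bounded in $\mu$ for $\tau < \mu$, by (P1).

Call $E \sub R$ \emph{thin} if every $W \sub V_0$ includes some $W'$ such that $\rho(U) \notin E$ for all $U \sub W'$. The thin sets form an ideal. It contains $R \setminus A$, and by \eqref{eq:grow} it contains the bounded sets.

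\vspace{2mm}

\noindent\emph{Case 1:} $B_\tau$ is thin for every $\tau \in T$. Let $J$ be generated by the bounded sets, the set $R \setminus A$, and the $B_\tau$ for $\tau \in T$. Then $J$ is admissible, belongs to $M_{V_0}$, and consists of thin sets. By Lemma~\ref{lem:catch}$(1)$, $C_J(D^*)$ is comeager in $V_0$. But $J$ includes $J_{<\lambda^+}$ and $|D^*| \leq \lambda$, so $D^*$ is bounded modulo $J$ by (P2). This contradicts Lemma~\ref{lem:catch}$(3)$.

\vspace{2mm}

\noindent\emph{Case 2:} There is a least $\tau \in T$ such that $B_\tau$ is not thin. Then there is $V \sub V_0$ such that every $W \sub V$ includes some $U$ with $\rho(U) \in B_\tau$. Let $J$ be generated by the bounded sets, the set $R \setminus B_\tau$, and the $B_\s$ for $\s \in T \cap \tau$. Again $J$ is admissible and belongs to $M_{V_0}$.

If $E \in J$, then $E \cap B_\tau$ is thin. So given $W \sub V$, we may first choose $W' \sub W$ such that $\rho(U) \notin E \cap B_\tau$ for all $U \sub W'$, and then choose $U \sub W'$ with $\rho(U) \in B_\tau$. For this $U$ we have $\rho(U) \notin E$. By Lemma~\ref{lem:catch}$(1)$, $C_J(D^*)$ is comeager in $V$.

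Since $J$ includes $J_{<\tau}$ and contains $R \setminus B_\tau$, (P3) gives a sequence $\seq{h_\a}{\a < \tau}$ that is $\leq_J$-increasing and cofinal in $\Pi$. By elementarity we may take it in $M_V$. Let $D_\a = \set{h_\b}{\b \leq \a}$. Each $D_\a$ has a $\leq_J$-greatest element, so it is both $\s$-directed and bounded. By cofinality, $C_J(\bigcup_{\a < \tau}D_\a)$ includes $C_J(D^*)$. Lemma~\ref{lem:chain} now gives $W \sub V$ and $\delta \in M_W$ such that $C_J(D_\delta)$ is dense in $W$. As $D_\delta \in M_W$, this contradicts Lemma~\ref{lem:catch}$(3)$.
\end{proof}

\section{Coloring metrizable spaces}

Let us give a name to the conclusions of Section 3. Given a cardinal $\lambda$, say that a cardinal $\mu$ is \emph{wild for $\lambda$} if all of the following hold:
\begin{itemize}
\item[(W1)] $\cf(\mu) = \w$, and $\nu^{\aleph_0} < \mu$ for all $\nu < \mu$ (in particular, $\mu > \continuum$).
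\item[(W2)] $\min\{\lambda,\mu^{\aleph_0}\} \geq \mu^{+\w}$.
\item[(W3)] Either $\mu = \aleph_\mu$, or $\pcf(A) \cap (\mu,\lambda]$ is uncountable for some countable set $A$ of uncountable regular cardinals below $\mu$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $X$ be a space with a point-countable separating family $\Sep$ of open sets. If no cardinal $\mu \leq |\Sep|$ is wild for $|X|$, then $X$ has a generically skinny partition into sets of size $\leq\!\continuum$. Consequently, $X$ has a Bernstein coloring.
\end{theorem}
\begin{proof}
If $|X| \leq \continuum$, use the trivial partition. Otherwise, discard $\0$ from $\Sep$ and take the partition into $\sim$-classes from Section 2. Its definition does not involve any Polish subspace. Now let $P \sub X$ be nonempty and Polish, and define $\B$ and the models $M_U$ from $P$. If no member of $\B$ were $|\Sep|$-stable, then Lemmas \ref{lem:mu}, \ref{lem:gap} and \ref{lem:pcf} would give a cardinal $\mu \leq |\Sep|$ that is wild for $|X|$. So some $U \in \B$ is $|\Sep|$-stable, and by Lemma~\ref{lem:stable} one class includes a comeager subset of $U$. The last assertion is Lemma~\ref{lem:color}.
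\end{proof}

A metrizable space $X$ has a $\s$-discrete base, and hence a point-countable base of size at most $w(X) + \aleph_0$ \cite[Theorems 4.4.3 and 1.1.15]{Engelking}. So Theorem~\ref{thm:main} applies to metrizable spaces. It also applies to every set of countably supported points of $\mathbb R^\Gamma$, and thus to Corson compacta: use the sets $\set{x}{x(\xi) \in I}$, where $\xi \in \Gamma$ and $I$ is a rational open interval not containing $0$.

\begin{theorem}\label{thm:sch}
Assume \sch, or merely that $\mu^{\aleph_0} < \mu^{+\w}$ for every $\mu > \continuum$ of countable cofinality. Then every space with a point-countable separating family of open sets, and in particular every metrizable space, has a Bernstein coloring.
\end{theorem}
\begin{proof}
Under \sch\ we have $\mu^{\aleph_0} = \mu^+$ for every $\mu > \continuum$ of countable cofinality. Under either hypothesis, therefore, no cardinal satisfies both (W1) and (W2). Apply Theorem~\ref{thm:main}.
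\end{proof}

Thus the conclusion follows from \gch, and also from the Proper Forcing Axiom \cite{Viale}. The next theorem needs no hypothesis beyond \zfc.

\begin{theorem}\label{thm:zfc}
Every space of size $<\!\continuum^{+\w_1}$ with a point-countable separating family of open sets, and in particular every metrizable space of size $<\!\continuum^{+\w_1}$, has a Bernstein coloring.
\end{theorem}
\begin{proof}
Suppose $\mu$ is wild for some $\lambda < \continuum^{+\w_1}$. By (W1) and (W2), $\continuum < \mu < \lambda$. Write $\continuum = \aleph_\a$, so that $\a \leq \continuum$. Then $\mu = \aleph_{\a+\b}$ for some countable $\b$, and $\a + \b < \continuum^+ \leq \mu$. Hence $\mu \neq \aleph_\mu$. Moreover, $(\mu,\lambda]$ contains only countably many cardinals. So (W3) fails. Thus no cardinal is wild for $\lambda$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{theorem}\label{thm:weight}
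If a metrizable space $X$ has no Bernstein coloring, then some $\mu \leq w(X)$ is wild for $|X|$, and this $\mu$ satisfies $\mu^{\aleph_0} > \mu^{+\w}$. In particular, suppose that $\pcf(A)$ is countable for every countable set $A$ of uncountable regular cardinals. Then every metrizable space whose weight is below the first fixed point of the $\aleph$ function above $\continuum$ has a Bernstein coloring.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to a point-countable base of size at most $w(X) + \aleph_0$. The inequality $\mu^{\aleph_0} \geq \mu^{+\w}$ is strict because $\mu^{\aleph_0}$ has uncountable cofinality. The last assertion follows from (W3).
\end{proof}

Shelah's example shows that Theorem~\ref{thm:zfc} needs some topological hypothesis. We close this section by showing that the meager exceptional sets in Theorem~\ref{thm:main} are needed as well. The argument is that of \cite[Lemma 3.2]{BrianPolish}. Its hypothesis is consistent relative to large cardinals \cite{LMS}.

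\begin{proposition}
Assume \gch\ and the Chang conjecture $(\aleph_{\w+1},\aleph_\w) \twoheadrightarrow (\aleph_1,\aleph_0)$, and give $D = \w_\w$ the discrete topology. For every partition of $D^\w$ into sets of size $\leq\!\continuum$, some Polish subspace meets uncountably many pieces.
\end{proposition}
\begin{proof}
Since $|D^\w| = \aleph_{\w+1} > \continuum$, we may choose points $x_\a$, for $\a < \w_{\w+1}$, from distinct pieces. Consider the structure on $\w_{\w+1}$ with the predicate $D$ and the functions $\a \mapsto x_\a(n)$, for $n \in \w$. It has an uncountable elementary substructure $N$ with $N \cap D$ countable. The Polish space $(N \cap D)^\w$ contains $x_\a$ for every $\a \in N$.
\end{proof}

\section{Further consequences and questions}

A metric $d$ on the underlying set of $X$ \emph{fragments} $K \sub X$ if every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter. The metric need not be compatible with the topology of $X$.

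\begin{theorem}
Assume that \sch\ holds or that $|X| < \continuum^{+\w_1}$. If some metric on $X$ fragments every Cantor set in $X$, then $X$ has a Bernstein coloring. This applies when $X$ has a $G_\delta$-diagonal (for instance, when $X$ is a Moore space), and when $X$ is a Banach space with its weak topology.
\end{theorem}
\begin{proof}
Let $d$ be such a metric and let $K \sub X$ be a Cantor set. For each $n$, the union of the open subsets of $K$ of $d$-diameter $<\!2^{-n}$ is dense in $K$. The intersection of these unions contains a Cantor set $K'$. The identity map $K' \to (X,d)$ is continuous, hence an embedding. So a Bernstein coloring of $(X,d)$, which exists by Theorem \ref{thm:sch} or \ref{thm:zfc}, is also one of $X$.

If $X$ has a $G_\delta$-diagonal, there are open covers $\mathcal U_n$ such that, for any two distinct points, there is an $n$ for which no member of $\mathcal U_n$ contains both \cite[Section 2]{Gruenhage}. Well order each $\mathcal U_n$, and let $j_n(x)$ be its first member containing $x$. For $x \neq y$ let $d(x,y) = 2^{-n}$, where $n$ is least with $j_n(x) \neq j_n(y)$. If $G$ is the first member of $\mathcal U_n$ meeting a nonempty set $Y$, then $j_n$ is constant on $G \cap Y$. Using this for $n = 0,1,\dots,k$ in turn shows that $d$ fragments $X$. Finally, the norm of a Banach space fragments every weakly compact set \cite{Namioka}.
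\end{proof}

The partitions of Theorem~\ref{thm:main} also turn almost disjoint families of Cantor sets into packings in the sense of \cite{BrianCantor}.

\begin{proposition}
Let $X$ be as in Theorem~\ref{thm:main}, and let $\mathcal K$ be a family of Cantor sets in $X$, any two of which have countable intersection. Then there are pairwise disjoint Cantor sets $K' \sub K$, one for each $K \in \mathcal K$.
\end{proposition}
\begin{proof}
After shrinking, we may assume that each member of $\mathcal K$ lies in a single piece of the partition, and we may treat the pieces separately. List the members of $\mathcal K$ in a given piece as $\seq{K_\a}{\a < \delta}$, with $\delta \leq \continuum$. The set $K_\a \cap \bigcup_{\b < \a}K_\b$ has size $<\!\continuum$. Split $K_\a$ into $\continuum$ disjoint Cantor sets, and let $K_\a'$ be one that misses it.
\end{proof}

Two questions remain. First, does \zfc\ prove that every metrizable space has a Bernstein set? Theorem~\ref{thm:weight} does not decide this, because wild cardinals can exist. Gitik and Magidor \cite{GM} make $\mu^{\aleph_0}$ arbitrarily large at a strong limit fixed point $\mu$ of countable cofinality, and Gitik \cite{Gitik} has constructed a model with a countable set $A$ for which $\pcf(A)$ is uncountable. We do not know whether any such model contains a counterexample.

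Second, does \gch\ imply that every first countable space has a Bernstein set? Lemma~\ref{lem:stable} relies on the points of an open set sharing a canonical neighborhood, and first countability alone does not provide one.

\end{document}
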